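# Brownian coagulation on the circle: the exact range of the hydrodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Brownian particles on the circle which coagulate at a rate proportional to their intersection local time. Armendáriz proved a law of large numbers for this system when the rates grow at most like the square root of the particle size. We allow growth of any order $p\le1$, non-monotone diffusivities, and initial profiles that are singular in space. All limit points are mass-conserving solutions of Smoluchowski's coagulation–diffusion equation. Suppose that the initial profile has a size moment of order $r$ and a diffusivity moment of order $\alpha$. We prove uniqueness and the law of large numbers when $p/r\le\min\{2/3,\,1-1/\alpha\}$, and for all other exponents we construct a system in which both fail. In particular, for the classical equation with a kernel bounded by $1+m+m'$, the least moment that guarantees uniqueness has order $3/2$.

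## 1. Introduction

Consider a cloud of clusters which diffuse and merge in pairs. Following Smoluchowski [18], one describes it by the concentration $f_t(x,dm)$ of clusters of size $m$ at the point $x$, and postulates that

$$\partial_tf=\tfrac12a(m)\,\partial_x^2f+K^+(f)-K^-(f).\tag{1.1}$$

Here $a$ is the diffusivity. Given a coagulation kernel $\kappa$, the loss term $K^-(f)$ is the $m$-marginal of $\kappa(m,m')f(x,dm)f(x,dm')$. The gain term $K^+(f)$ is half the image of the same measure under $(m,m')\mapsto m+m'$. The survey [1] gives the background.

Much is known in the spatially homogeneous case. Kernels of at most linear growth conserve mass [3], while faster growth can cause gelation [7]. If $\kappa\le c(1+m^p+m'^p)$ with $p\le1$, Norris [16] proved uniqueness for data with a moment of order $2p$; see also [12]. Less is needed when the derivatives of $\kappa$ are controlled [8]. Norris also gave an example of non-uniqueness, but its rates are too large to be compatible with both a linear bound and finite mass.

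With diffusion, the equation has been derived from particle systems in dimensions $d\ge2$ in [9, 10, 14, 19]. Moment bounds, mass conservation and uniqueness were studied in [6, 11, 17], under sublinear growth of the kernel or monotonicity of the diffusivity. Recently Bouton [5] reached linear kernels for the discrete equation in dimensions $d\le2$, with fragmentation. He assumes that the diffusivities are bounded above and below and that the data are smooth and rapidly decaying.

Our subject is the one-dimensional model of Armendáriz [2]. Particles of sizes $m,m'$ merge at rate $\Phi(m,m')/N$ in their intersection local time, which leads to the kernel

$$\kappa(m,m')=\Phi(m,m')\,[a(m)+a(m')].$$

The law of large numbers in [2] requires $\Phi\le c(m^p+m'^p)$ with $p\le1/2$. It also requires a Lipschitz condition on $\Phi$, monotonicity of $a$, a subadditivity condition linking $a$ and $p$, an initial profile bounded in space, and second moments of both size and diffusivity.

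We show that those two moments give the law of large numbers for every $p\le1$, and that the other four conditions can be dropped. Existence and mass conservation need only first moments. It is then natural to ask whether first moments also suffice for convergence. They do not, and we determine exactly which pairs of moments do. To our knowledge, both halves of this answer are new even for the homogeneous equation, where the exponent $2p$ of [16] is replaced by the optimal $3p/2$.

The exponent has a heuristic explanation. A cluster of size $m$ undergoes about $m^p$ collisions per unit time. Because of sampling noise, it only detects changes of order $m^{-p/2}$ in the composition of its surroundings, and it acts back on them at rate $m^p$. A total variation estimate ignores the noise and produces $m^{2p}$ instead of $m^{3p/2}$. We therefore compare solutions by distances that interpolate between total variation and the Hellinger-type distance $\int(f-\tilde f)^2/(f+\tilde f)$ of Le Cam [15].

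The spatial variable is handled by quadratic functionals built from a localized Green function. Such functionals are used for a priori bounds in [2] and [11], and go back to Bony's work on one-dimensional kinetic equations [4]. We apply them also to the tail of the size distribution and to the distance between two solutions.

Section 2 contains the model and the statements. Tightness is proved in Section 3, and the limit points are identified in Section 4. Section 5 treats uniqueness and Section 6 the counterexamples.

## 2. Notation and results

Let $\mathbb T=\mathbb R/\mathbb Z$ and $E=\mathbb T\times(0,\infty)$. The space $\mathcal M_1(E)$ of probability measures carries the weak topology. For a function $g$ of the size we write

$$g=g(m),\qquad g'=g(m'),\qquad g''=g(m+m'),\qquad\{g\}=g''-g-g'.$$

Primes never denote derivatives. The same notation is used for functions of $(x,m)$, with $x$ held fixed. We put $\omega(m)=1+m$.

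### 2.1. The particle model

We start from at most $N$ particles, with positions $X^i\in\mathbb T$ and sizes $m^i>0$ such that $\sum_im^i=N$. In the notation of [2], $m^i=NM^i$. Between coagulations the $X^i$ are independent Brownian motions with variance parameters $a(m^i)$.

Let $L^{ij}$ be the semimartingale local time of $X^i-X^j$ at $0\in\mathbb T$. The pair $\{i,j\}$ merges at rate $N^{-1}\Phi(m^i,m^j)\,dL^{ij}$. It is then replaced by one particle of size $m^i+m^j$ at the same place. The process is constructed in [2, Section 2.1].

All sums below run over the particles present. Set

$$f^N_t=\frac1N\sum_i\delta_{(X^i_t,m^i_t)},\qquad\mu^N_t=m\,f_t^N\in\mathcal M_1(E),$$

and let $Q^N$ be the law of $\mu^N$ on $D(\mathbb R_+,\mathcal M_1(E))$. For any path $\mu$ we write $f_t=\mu_t/m$.

### 2.2. Martingales

For $F=F(x,m,m')$ define

$$\Lambda^N_t(F)=\frac1{N^2}\sum_{i\ne j}\int_0^tF(X^i,m^i,m^j)\,dL^{ij}.$$

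Let $\phi\in C^2_c(E)$, or let $\phi$ be a function of $m$ that is bounded on $(0,N]$. Then

$$\langle\phi,f^N_t\rangle=\langle\phi,f^N_0\rangle+\int_0^t\langle\tfrac12a\,\partial_x^2\phi,f^N_\tau\rangle\,d\tau+\tfrac12\Lambda^N_t(\Phi\{\phi\})+\mathcal H_t,\tag{2.1}$$

where $\mathcal H$ is a martingale. There are fewer than $N$ coagulations in total. Hence, for $\phi\in C_c^2(E)$, Doob's inequality gives $\mathbb E\sup_{t\le T}\mathcal H_t^2\le C(\phi,T)/N$.

For $0<\zeta\le1/4$ define on $\mathbb T$

$$G_\zeta(x)=\frac{(\zeta-|x|)_+^3}{3\zeta^2},\qquad V_\zeta(x)=\frac{(\zeta-|x|)_+}{\zeta^2}.$$

These functions satisfy

$$\tfrac12\partial_x^2G_\zeta=V_\zeta-\delta_0,\qquad0\le G_\zeta\le\zeta,\qquad0\le V_\zeta\le\zeta^{-1},\qquad|\partial_xG_\zeta|\le\zeta V_\zeta.$$

With $G_\zeta$ and $V_\zeta$ evaluated at $X^i-X^j$, the Itô–Tanaka formula reads

$$dG_\zeta=\partial_xG_\zeta\,d(X^i-X^j)+[a(m^i)+a(m^j)]V_\zeta\,dt-dL^{ij}.\tag{2.2}$$

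### 2.3. Assumptions

**(A1)** The rate $\Phi$ is symmetric and continuous on $(0,\infty)^2$, and $0\le\Phi\le c(1+m^p+m'^p)$ for some $0<p\le1$.

**(A2)** The diffusivity $a:(0,\infty)\to(0,\infty)$ is continuous, and bounded on $[1,\infty)$.

Thus $a$ may blow up at $0$ and tend to $0$ at infinity. Its continuity is not listed in [2], but is used there to pass to the limit in the diffusion term. We introduce the envelope

$$b(m)=1+\sup\{a(y):y\ge m\wedge1\}.$$

It is nonincreasing, constant on $[1,\infty)$, and at least $1+a$. It is comparable to $1+a$ when $a$ is nonincreasing.

**(A3)** The initial measures $\mu_0^N$ converge in probability to some $\nu\in\mathcal M_1(E)$, and the random variables $\langle b,f^N_0\rangle$ form a tight sequence.

We write $f_0=\nu/m$. By lower semicontinuity, $\langle b,f_0\rangle<\infty$. For $r,\alpha\ge1$ we consider the moment condition

$$\langle m^r+b^\alpha,f_0\rangle<\infty,\tag{2.3}$$

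and the relation

$$\frac pr\le\min\Big\{\frac23,\ 1-\frac1\alpha\Big\}.\tag{$\star$}$$

### 2.4. Results

Suppose that $f_t(dx,dm)=f_t(x,dm)\,dx$ for almost every $t$. We then set

$$\Lambda_t(F)=\int_0^t\!\!\int_{\mathbb T}\!\iint F\,(a+a')\,f_\tau(x,dm)f_\tau(x,dm')\,dx\,d\tau.$$

A *solution* of (1.1) is a measurable family of finite measures of this form such that $\sup_{t\le T}\langle1,f_t\rangle<\infty$ and $\Lambda_T(\Phi)<\infty$ for all $T$, and

$$\langle\phi,f_t\rangle=\langle\phi,f_0\rangle+\int_0^t\langle\tfrac12a\,\partial_x^2\phi,f_\tau\rangle\,d\tau+\tfrac12\Lambda_t(\Phi\{\phi\})\tag{2.4}$$

for all $t\ge0$ and $\phi\in C^2_c(E)$. Written for $\mu=mf$, this is the mass flow equation of [2].

**Theorem 1.** *Under (A1)–(A3), the sequence $Q^N$ is tight, and its limit points are carried by continuous paths.*

**Theorem 2.** *Under (A1)–(A3), let $Q$ be a limit point of $Q^N$. Then $Q$-almost surely $f$ is a solution of (1.1) with initial value $\nu/m$, and $\langle m,f_t\rangle=1$ for all $t$.*

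**Theorem 3.** *Let $\Phi$ and $a>0$ be Borel functions, with $\Phi$ symmetric and bounded as in (A1), and with $b$ finite. Assume (2.3) and $(\star)$. Then (1.1) has at most one solution with initial value $f_0$.*

**Theorem 4.** *Let $0<p\le1$ and $r,\alpha\ge1$ violate $(\star)$. Then there are a diffusivity $a(m)=m^{-\gamma}$ with $\gamma\ge0$, a continuous symmetric rate $0\le\Phi\le m^p+m'^p$, and a spatially uniform profile $\nu$ satisfying (2.3), with the following properties.*

1. *Equation (1.1) has two distinct spatially uniform, mass-conserving solutions with initial value $\nu/m$.*
2. *There are deterministic initial configurations satisfying (A3), with $\sup_N\langle m^r+b^\alpha,f^N_0\rangle<\infty$, for which $Q^N$ does not converge.*

*If $r<3p/2$, one can take $\gamma=0$.*

Together these give the main result.

**Corollary 1.** *Fix $0<p\le1$ and $r,\alpha\ge1$. If $(\star)$ holds, then for every system satisfying (A1)–(A3) and (2.3), $\mu^N$ converges in probability, locally uniformly in time, to $mf$, where $f$ is the unique solution of (1.1). If $(\star)$ fails, this statement is false.*

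The moments assumed in [2] are $r=\alpha=2$, for which $(\star)$ holds for every $p\le1$. For bounded $a$, the condition reduces to $r\ge3p/2$, so finite mass is enough when $p\le2/3$. Sharpness refers to the whole class (A1): a particular regular kernel may need less.

Taking $a$ constant, we obtain a statement about the classical equation.

**Corollary 2.** *For Borel kernels $\kappa\le c(1+m^p+m'^p)$, the spatially homogeneous Smoluchowski equation has at most one solution if $\langle1+m+m^{3p/2},f_0\rangle<\infty$. For each $r$ with $1\le r<3p/2$, there are a continuous kernel in this class and an initial value with $\langle1+m^r,f_0\rangle<\infty$ that admit two mass-conserving solutions.*

The restriction $p\le1$ is necessary, by a known gelation argument (see [7]). Take $1<p\le2$, $a\equiv1/2$, $\Phi=(mm')^{p/2}$ and $f_0=dx\,\delta_1$. Testing with $m\wedge R$ and applying Jensen's inequality in $x$ gives

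$$\int_0^\infty\langle m^{p/2}1_{m\ge R},f_t\rangle^2dt\le2/R.$$

Summing over $R=2^n$ shows that $t\mapsto\langle m,f_t\rangle$ is in $L^2(\mathbb R_+)$. So no solution conserves mass.

## 3. Existence of a weak limit

Fix $T>0$. From now on $C$ denotes a constant that may change from line to line and does not depend on $N$, $R$ or $\zeta$.

Conditioning on $\{\langle b,f_0^N\rangle\le C\}$ changes $Q^N$ by an arbitrarily small amount in total variation, uniformly in $N$, and preserves (A3). In proving Theorems 1 and 2 we may therefore assume that this bound holds almost surely. Since $\langle b,f_t^N\rangle$ is nonincreasing, we then have

$$\langle\omega,f_t^N\rangle\le2,\qquad\langle a\omega,f^N_t\rangle\le C\qquad\text{for all }t.\tag{3.1}$$

For any path $f$ define

$$\Lambda^\zeta_t(F)=\int_0^t\!\!\iint_{E^2}F(x,m,m')(a+a')V_\zeta(x-y)\,f_\tau(dx,dm)f_\tau(dy,dm')\,d\tau.$$

We write $\Lambda^{N,\zeta}_t(F)$ for its value at $f^N$. The next two lemmas are proved after the theorem.

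**Lemma 1.** *We have $\sup_N\mathbb E\Lambda_T^N(\omega\omega')<\infty$. Moreover,*

$$e(R):=\sup_N\mathbb E\Big[\sup_{t\le T}\mu_t^N(m>R)+\Lambda^N_T(m1_{m>R}\,\omega')\Big]\longrightarrow0\qquad\text{as }R\to\infty.$$

**Lemma 2.** *Let $F$ be bounded and Borel, and $C^2$ in $x$ with bounded derivatives. Then*

$$\limsup_{N\to\infty}\ \mathbb E\sup_{t\le T}|\Lambda^N_t(F)-\Lambda_t^{N,\zeta}(F)|\le C_F\,\zeta.$$

**Proof of Theorem 1.** We use Jakubowski's criterion [13]. Laws on a Skorokhod space are tight if compact containment holds and their images are tight under each member of a family of continuous real functions that separates points and is closed under addition. We take the family $\mu\mapsto\langle\phi,\mu/m\rangle$ with $\phi\in C_c^2(E)$.

Compact containment follows from Lemma 1 and the bound $\mu_t^N(m<\delta)\le\delta$.

Fix $\phi\in C^2_c(E)$. Choose $\eta_R\in C_c(0,\infty)$ with $1_{[1/R,R]}\le\eta_R\le1$, and put $F_R=\Phi\{\phi\}\eta_R\eta_R'$. If $R$ is large and $m'<1/R$, then $\phi'=0$, so that $|\{\phi\}|\le C/R$. The same holds if $m<1/R$. Also, $\Phi\le Cm\omega'$ when $m\ge1$. Therefore

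$$|\Phi\{\phi\}-F_R|\le C\big(R^{-1}\omega\omega'+m1_{m>R}\,\omega'+m'1_{m'>R}\,\omega\big).$$

Define

$$\Delta_t^{R,\zeta}(f)=\langle\phi,f_t\rangle-\langle\phi,f_0\rangle-\int_0^t\langle\tfrac12a\,\partial_x^2\phi,f_\tau\rangle\,d\tau-\tfrac12\Lambda^\zeta_t(F_R).$$

By (2.1) and the two lemmas,

$$\limsup_{N\to\infty}\ \mathbb E\sup_{t\le T}|\Delta_t^{R,\zeta}(f^N)|\le C\big(R^{-1}+e(R)\big)+C_R\,\zeta.\tag{3.2}$$

For fixed $R$ and $\zeta$, the process $\langle\phi,f^N_t\rangle-\Delta_t^{R,\zeta}(f^N)$ is bounded and Lipschitz in $t$, with deterministic constants independent of $N$. The right side of (3.2) can be made arbitrarily small. Hence $\langle\phi,f^N_\cdot\rangle$ is tight and has continuous limits. ∎

**Proof of Lemma 1.** We begin with an elementary inequality. Let $g=m\chi(m)$, where $\chi>0$ is nondecreasing and $\chi(m)/m^n$ is nonincreasing for some $n\ge1$. Then

$$0\le\Phi\{g\}\le C_n\,(g\omega'+g'\omega).\tag{3.3}$$

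To see this, let $m\ge m'$. Then $\chi''\le(1+m'/m)^n\chi\le(1+2^nm'/m)\chi$, and also $\chi''\le2^n\chi$. So

$$0\le\{g\}=m(\chi''-\chi)+m'(\chi''-\chi')\le2^{n+1}m'\chi.$$

Finally $\Phi\le C(1+m)$, and $(1+m)m'\chi\le g+gm'$.

Now apply (2.2) to

$$B_t=\frac1{N^2}\sum_{i\ne j}g(m^i)\,\omega(m^j)\,G_\zeta(X^i-X^j)\ge0.$$

The local time terms add up to $-\Lambda_t^N(g\omega')$. By (3.1), the drift is at most $C\zeta^{-1}\langle(1+a)g,f^N_t\rangle$.

Two merging particles are at the same place, and $\omega$ is subadditive. It follows that a coagulation raises $B$ by at most $2\zeta\{g\}^+/N$. For $g=\omega$ this is zero, and taking expectations proves the first assertion.

Next take $g=m\min(m/R,1)$ with $R\ge1$, and put $y(t)=\mathbb E\langle g,f_t^N\rangle$. We have $B_0\le2\zeta\langle g,f^N_0\rangle$. The jumps of $B$ up to time $t$ add up to at most $2\zeta\langle g,f^N_t-f_0^N\rangle$. Also $ag\le b(1)g+b/R$. Thus

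$$\mathbb E\Lambda^N_t(g\omega')\le2\zeta y(t)+C\zeta^{-1}\int_0^t\big(y(\tau)+R^{-1}\big)d\tau.$$

On the other hand, (2.1) and (3.3) give

$$y(t)\le y(0)+C\,\mathbb E\Lambda_t^N(g\omega').$$

Choose $\zeta$ small and apply Gronwall's lemma. This yields

$$y(T)+\mathbb E\Lambda^N_T(g\omega')\le C\big(y(0)+R^{-1}\big).$$

By (A3), $y(0)\to0$ as $R\to\infty$, uniformly in $N$. Since $g\ge m1_{m>R}$ and $\langle g,f_t^N\rangle$ is nondecreasing in $t$, the second assertion follows. ∎

**Proof of Lemma 2.** Apply Itô's formula and (2.2) to

$$N^{-2}\sum_{i\ne j}F(X^i,m^i,m^j)\,G_\zeta(X^i-X^j).$$

This produces $\Lambda_t^{N,\zeta}(F)-\Lambda_t^N(F)$, apart from the diagonal terms $i=j$ of $\Lambda^{N,\zeta}$, which are $O(1/(N\zeta))$. The remaining contributions are bounded as follows, using (3.1).

- The boundary terms, and the drift containing $G_\zeta\,\partial_x^2F$, are $O(\zeta)$.
- Each coagulation changes the sum by $O(\zeta/N)$, so the jumps add up to $O(\zeta)$.
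- The Brownian martingale has quadratic variation at most $C_FN^{-2}\int_0^T\sum_ia(m^i)\,dt=O(1/N)$.
- The drift containing $\partial_xF\,\partial_xG_\zeta$ is at most $C_F\,\zeta\Lambda^{N,\zeta}_T(1)$, because $|\partial_xG_\zeta|\le\zeta V_\zeta$.

For $F=1$ the last contribution is absent, so Lemma 1 gives $\limsup_N\mathbb E\Lambda^{N,\zeta}_T(1)\le C$. Inserting this bound proves the lemma for general $F$. ∎

## 4. The hydrodynamic equation

Let $Q$ be a limit point of $Q^N$. If $F$ is continuous with compact support, then $\Lambda^\zeta(F)$ is a continuous functional at every continuous path. This allows us to pass expectation bounds to the limit by Fatou's lemma.

**Proposition 1.** *The following hold $Q$-almost surely.*

1. *For almost every $t$, $f_t(dx,dm)=f_t(x,dm)\,dx$.*
2. *For every continuous $F$ with compact support, $\Lambda_t^\zeta(F)\to\Lambda_t(F)$ as $\zeta\to0$, uniformly in $t\le T$.*
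3. *$\Lambda_T(\omega\omega')<\infty$.*

**Proof.** Lemmas 1 and 2 imply

$$E^Q\Lambda_T^\zeta(\omega\eta_R\,\omega'\eta'_R)\le C+C_R\,\zeta.\tag{4.1}$$

Put $\rho^R_t(dx)=\int\eta_R(m)f_t(dx,dm)$. We have $V_\zeta=\iota_\zeta*\iota_\zeta$, where $\iota_\zeta$ is the uniform density on $[-\zeta/2,\zeta/2]$. Moreover $a$ is bounded below on the support of $\eta_R$. So (4.1) and Fatou's lemma give

$$\liminf_{n\to\infty}\int_0^T\|\iota_{1/n}*\rho^R_t\|_2^2\,dt<\infty\qquad Q\text{-a.s.}$$

By weak compactness, $\rho^R$ has a density in $L^2([0,T]\times\mathbb T)$. This holds for all integers $R$, which proves (1).

Suppose that $(a+a')F$ is a product $\phi(x)g_1(m)g_2(m')$ of continuous functions with compact support. Then (2) follows because convolution with $V_\zeta$ converges strongly to the identity in $L^2$.

Next, if $F$ is supported where $m,m'\in[1/R,R]$, then both $|\Lambda_t^\zeta(F)|$ and $|\Lambda_t(F)|$ are at most $\|(a+a')F\|_\infty\|\rho^R\|_{L^2}^2$. The Stone–Weierstrass theorem now gives (2) in general.

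For (3), let $\zeta\to0$ and then $R\to\infty$ in (4.1). ∎

**Proof of Theorem 2.** Under $Q$, each $\mu_t$ is a probability measure and $\mu_0=\nu$. Also $\langle1,f_t\rangle\le1$ by lower semicontinuity. Proposition 1 gives $\Lambda_T(\Phi)<\infty$.

By (3.2),

$$E^Q\sup_{t\le T}|\Delta_t^{R,\zeta}|\le C\big(R^{-1}+e(R)\big)+C_R\,\zeta.$$

Let $\zeta\to0$, using Proposition 1(2) and Fatou's lemma. Then let $R\to\infty$. By dominated convergence, $\Lambda_t(F_R)\to\Lambda_t(\Phi\{\phi\})$ uniformly in $t\le T$. Thus (2.4) holds almost surely for each $\phi$. A countable dense family of test functions completes the proof. ∎

## 5. Uniqueness of the solution

We now work on $[0,T]$ under the hypotheses of Theorem 3 on $\Phi$ and $a$. Constants may depend on the solutions considered. We write $\|\cdot\|$ for the $L^1(\mathbb T)$ norm, or for the total mass of a measure.

Let $(u_t)$ be a measurable family of nonnegative measures on $\mathbb T$, with bounded mass and with a density for almost every $t$. Let $v\ge0$ and $Y$ belong to $L^1([0,T]\times\mathbb T)$. We call $(u,v,Y)$ a *subflow* if

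$$\langle W_t,u_t\rangle\le\langle W_0,u_0\rangle+\int_0^t\!\!\int_{\mathbb T}\big(u\,\partial_\tau W+\tfrac12v\,\partial_x^2W+YW\big)\,dx\,d\tau\tag{5.1}$$

for all $t\le T$ and all nonnegative $W\in W^{1,1}([0,T];C^2(\mathbb T))$. It is a *flow* if equality holds. By Fubini's theorem, equality need only be checked for $W$ independent of time.

**Lemma 3.** *Let $(u,v,Y)$ be a subflow and $(\rho,\sigma,S)$ a flow. Then, for $0<\zeta\le1/4$,*

$$\int_0^t\!\!\int_{\mathbb T}(u\sigma+v\rho)\le\zeta\|u_0\|\|\rho_0\|+\zeta\int_0^t\big(\|Y^+\|\|\rho\|+\|u\|\|S^+\|\big)+\frac1\zeta\int_0^t\big(\|u\|\|\sigma\|+\|v\|\|\rho\|\big).$$

**Proof.** Let a superscript $\delta$ denote convolution in $x$ with a smooth nonnegative approximate identity. Take $W=G_\zeta*\rho^\delta\ge0$ in (5.1). Then

$$\partial_\tau W=V_\zeta*\sigma^\delta-\sigma^\delta+G_\zeta*S^\delta,\qquad\tfrac12\partial_x^2W=V_\zeta*\rho^\delta-\rho^\delta.$$

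The bounds $0\le G_\zeta\le\zeta$ and $V_\zeta\le1/\zeta$ give the inequality with $u\sigma^\delta+v\rho^\delta$ on the left. Let $\delta\to0$ and use Fatou's lemma. ∎

For a solution $f$ and a weight $g(m)\ge0$, put

$$\rho_g=\int g\,f(x,dm),\qquad\sigma_g=\int ag\,f(x,dm),\qquad S_g=\frac12\iint\kappa\{g\}\,f(x,dm)f(x,dm').$$

We say that $g$ is *admissible* if $(\rho_g,\sigma_g,S_g)$ is a flow.

**Lemma 4.** *Let $f$ be any solution whose initial value satisfies (2.3). Then $f$ conserves mass, and*

$$\sup_{t\le T}\langle m^r+b^\alpha,f_t\rangle+\Lambda_T(\Phi b^\alpha)+\Lambda_T\big((1+m^r)\omega'\big)<\infty.$$

*The weight $m^r$ is admissible, and so is every Borel weight $g\le Cb^{\alpha-1}$.*

**Proof.** For fixed $t$ and $\phi\in C^2(\mathbb T)$, equation (2.4) with test functions $\phi(x)g(m)$ is an identity between measures in $m$. It therefore holds for all bounded Borel $g$ with compact support. When $\phi=1$, it holds for all bounded Borel $g$.

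If $g\ge0$ is subadditive, then so is $g\wedge R$. Fatou's lemma gives

$$\langle g,f_t\rangle+\tfrac12\Lambda_t(\Phi|\{g\}|)\le\langle g,f_0\rangle.$$

Apply this to $\omega$ and to $b^\alpha$, noting that $|\{b^\alpha\}|\ge b^\alpha$. We obtain bounds on $\langle\omega+b^\alpha,f_t\rangle$ and on $\Lambda_T(\Phi b^\alpha)$. By dominated convergence, every Borel weight $g\le Cb^{\alpha-1}$ is admissible. This includes all bounded weights.

For $g=\omega\wedge R$ we have $S_g\le0$ and $\|\rho_g\|+\|\sigma_g\|\le C$. Lemma 3, applied to two copies of this flow, bounds $\Lambda_T(gg')$ uniformly in $R$. Hence $\Lambda_T(\omega\omega')<\infty$.

Now $\Phi|\{m\wedge R\}|\le\Phi\cdot(m\wedge m')\le C\omega\omega'$, and $\{m\wedge R\}\to0$ pointwise. So $m$ is admissible with $S_m=0$. In particular, mass is conserved.

Finally let $g=m(m\wedge R)^{r-1}$. It differs from a multiple of $m$ by a bounded function, so it is admissible. By (3.3),

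$$0\le S_g\le C(\rho_g\sigma_\omega+\sigma_g\rho_\omega).$$

Put $I(t)=\Lambda_t(g\omega')=\int_0^t\int(\rho_g\sigma_\omega+\sigma_g\rho_\omega)$, which is finite. Then $\|\rho_g(t)\|\le C+CI(t)$. Also $\|\sigma_g\|\le C+C\|\rho_g\|$, since $ag\le b(1)g+b$. Lemma 3, applied to the flows of $g$ and $\omega$, gives

$$I(t)\le C\zeta\,(1+I(t))+C\zeta^{-1}\int_0^t(1+I)\,d\tau.$$

Choosing $\zeta$ small, we bound $I(T)$ uniformly in $R$. Let $R\to\infty$. Monotone convergence gives the stated bounds. Dominated convergence, using (3.3), shows that $m^r$ is admissible. ∎

Let $f$ and $\tilde f$ be two solutions with the same initial value. We write $K=K^+(f)-K^-(f)$, and define $\tilde K$ in the same way from $\tilde f$. Testing (2.4) on Fourier modes in $x$ gives Duhamel's formula

$$f_t=P_tf_0+\int_0^tP_{t-\tau}K_\tau\,d\tau,$$

where $P_t$ acts on size $m$ by the heat kernel of variance $a(m)t$.

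Let $\lambda_0$ be the size marginal of the finite measure $f_0+\int_0^T[K^+(f)+K^+(\tilde f)]\,d\tau$. Put $\lambda=\sum_{n\ge1}\lambda_0^{*n}/n!$, so that $\lambda*\lambda\ll\lambda$. Dropping the loss term in Duhamel's formula shows that $f_t,\tilde f_t\ll dx\,\lambda(dm)$ for $t>0$. Consequently $K$ and $\tilde K$ also have densities.

We identify these measures with their densities, and all size integrals below are taken against $\lambda$. For $\lambda$-almost every $m$, the functions $f(\cdot,m)$ and $\tilde f(\cdot,m)$ solve heat equations with integrable sources and the same initial measure.

Fix $j\in[1,2]$. Let $\varphi(y)=|y|^j$, and let $\dot\varphi$ be its derivative, with $\dot\varphi(0)=0$. Set

$$s=f+\tilde f,\qquad\xi=\frac{f-\tilde f}{s}\in[-1,1],\qquad\psi=s\,\varphi(\xi),$$

with $\xi=0$ where $s=0$. Set also

$$Y=\dot\varphi(\xi)(K-\tilde K)+\big[\varphi(\xi)-\xi\dot\varphi(\xi)\big](K+\tilde K).$$

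**Lemma 5.** *For $\lambda$-almost every $m$, $(\psi,a\psi,Y)$ is a subflow with zero initial value. For a weight $\Theta$ such that the integrals converge absolutely,*

$$\int\Theta Y=\frac14\iint\kappa\,ss'\,\big[\Theta''H(\xi'')-\Theta H(\xi)-\Theta'H(\xi')\big],\tag{5.2}$$

*where*

$$H(y)=\dot\varphi(y)(\xi+\xi')+\big[\varphi(y)-y\dot\varphi(y)\big](1+\xi\xi').$$

**Proof.** Put $d=f-\tilde f$ and

$$\Psi_\varepsilon(s,d)=(s+\varepsilon)\,\varphi_\varepsilon\Big(\frac d{s+\varepsilon}\Big),\qquad\varphi_\varepsilon(y)=(y^2+\varepsilon^2)^{j/2}-\varepsilon^j.$$

The function $\Psi_\varepsilon$ is smooth and convex for $s\ge0$, and vanishes when $d=0$. On $\{|d|\le s\}$ its gradient is bounded uniformly in $\varepsilon\le1$. As $\varepsilon\to0$, the gradient converges pointwise to $(\varphi(\xi)-\xi\dot\varphi(\xi),\,\dot\varphi(\xi))$.

Mollify $s$ and $d$ in $x$. Both solve heat equations with the same coefficient $a(m)$, so convexity gives

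$$(\partial_t-\tfrac12a\,\partial_x^2)\Psi_\varepsilon(s^\delta,d^\delta)\le\nabla\Psi_\varepsilon(s^\delta,d^\delta)\cdot\big((K+\tilde K)^\delta,(K-\tilde K)^\delta\big).$$

Integrate against $W$, recalling that $d^\delta=0$ at time $0$. Letting $\delta\to0$ and then $\varepsilon\to0$ proves the first assertion.

Formula (5.2) follows from the weak form $\int\phi K=\frac12\iint\kappa\{\phi\}ff'$ and the identities

$$ff'-\tilde f\tilde f'=\tfrac12ss'(\xi+\xi'),\qquad ff'+\tilde f\tilde f'=\tfrac12ss'(1+\xi\xi').\qquad∎$$

**Proof of Theorem 3.** Put $k=\min(\alpha-1,2)$. Relation $(\star)$ says exactly that $k>0$ and $r\ge p(1+1/k)$. We choose

$$j=\max(k,1),\qquad\theta=(1+m^p)^{1/j},\qquad q=1+m^r+b^k.$$

The functions $\theta$ and $\theta^j$ are nondecreasing and subadditive, and

$$\Phi\le c(\theta^j+\theta'^j),\qquad\theta^{j+1}\le C(1+m^r),\qquad(1+a)q\le C(m^r+b^\alpha).$$

We will use repeatedly that $\theta$ is bounded on $(0,1]$ and $b$ is bounded on $[1,\infty)$.

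Let $(\rho,\sigma,S)$ be the sum of the flows of $f$ and $\tilde f$ with weight $q$. By Lemmas 4 and 3,

$$\sup_{t\le T}(\|\rho\|+\|\sigma\|)<\infty,\qquad\int_0^T\|S\|\,dt<\infty,\qquad\int_0^T\!\!\int_{\mathbb T}\rho\sigma<\infty.\tag{5.3}$$

Lemma 4 also gives $\Lambda_T(\Phi(\theta+b))<\infty$ for both solutions. Thus $\Theta Y$ is integrable in $(t,x,m)$, and (5.2) applies, whenever $0\le\Theta\le C(\theta+b)$.

*Case 1: $1<k\le2$.* Here $j=k$. Set

$$\xi^*=\frac{\xi+\xi'}{1+\xi\xi'},\qquad H^*=(1+\xi\xi')\,\varphi(\xi^*).$$

If $1+\xi\xi'=0$, then $H$ vanishes identically and there is nothing to estimate. Otherwise convexity gives

$$H(y)=(1+\xi\xi')\big[\varphi(y)+\dot\varphi(y)(\xi^*-y)\big]\le H^*.$$

Moreover,

$$|\xi^*-\xi|=\frac{|\xi'|(1-\xi^2)}{1+\xi\xi'}\le2|\xi'|,$$

and likewise $|\xi^*-\xi'|\le2|\xi|$. Since $\dot\varphi$ is Hölder continuous of order $k-1$, we obtain

$$0\le H^*\le C(|\xi|^k+|\xi'|^k),\qquad H^*-H(\xi)\le C|\xi'|^k,\qquad-H(\xi')\le C|\xi||\xi'|^{k-1}.$$

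Write $\mathcal B_\Theta$ for the bracket in (5.2). It is at most $(\Theta''-\Theta)H^*+\Theta(H^*-H(\xi))-\Theta'H(\xi')$. Hence

$$\mathcal B_\Theta\le C\big[(\Theta''-\Theta)^+(|\xi|^k+|\xi'|^k)+\Theta|\xi'|^k+\Theta'|\xi||\xi'|^{k-1}\big].\tag{5.4}$$

We claim that, for $\Theta=\theta$ and for $\Theta=b$,

$$\Phi\,\mathcal B_\Theta\le C\big(\theta|\xi|^kq'+\theta'|\xi'|^kq\big).\tag{5.5}$$

By symmetry we may assume $m\ge m'$, so that $\Phi\le2c\theta^k$. We treat the three terms of (5.4) in turn.

- The first term vanishes for $\Theta=b$. For $\Theta=\theta$, subadditivity of $\theta^k$ gives $\theta''-\theta\le\theta'^k\theta^{1-k}$. Then use $\theta\theta'^k\le C\theta q'$ and $\theta\theta'^k\le\theta^{k+1}\le Cq$.
- For the second term, $\theta^k\Theta\le Cq$.
- For the third term, Young's inequality gives
$$\theta^k\Theta'|\xi||\xi'|^{k-1}=\big(\theta^{1/k}\Theta'|\xi|\big)\big(\theta^{(k+1)/k}|\xi'|\big)^{k-1}\le\theta\,\Theta'^k|\xi|^k+\theta^{k+1}|\xi'|^k,$$
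and $\Theta'^k\le Cq'$.

This proves (5.5).

Put $u=\int\theta\psi$ and $v=\int a\theta\psi$, and define

$$I(t)=\int_0^t\!\!\int_{\mathbb T}(u\sigma+v\rho),\qquad D(t)=\int_{\mathbb T}\int(\theta+b)\psi.$$

By (5.3), $I(T)<\infty$. By (5.2) and (5.5), both $\int\theta Y$ and $\int bY$ are at most $C(u\sigma+v\rho)$. Taking $W=1$ in Lemma 5 therefore gives $D\le CI$.

Also $\|u\|+\|v\|\le CD$, since $a\theta\le C(\theta+b)$. Lemma 3, applied to the subflow $(u,v,\int\theta Y)$, yields

$$I(t)\le C\zeta I(t)+C\int_0^t\big(\zeta^{-1}+\|S^+\|\big)D\,d\tau.\tag{5.6}$$

Choose $\zeta$ small. Gronwall's lemma gives $D\equiv0$, that is, $f=\tilde f$.

*Case 2: $0<k\le1$.* Now $j=1$, $\psi=|f-\tilde f|$ and $H(y)=\operatorname{sgn}(y)(\xi+\xi')$. We have $H(\xi'')\le|\xi|+|\xi'|$ and $H(\xi)\ge|\xi|-|\xi'|$, and symmetrically for $H(\xi')$. Hence

$$\int\Theta Y\le\frac12\iint\kappa\,(\Theta''-\Theta+\Theta')\,\psi s',\qquad\int|Y|\le\int|K-\tilde K|\le C\iint\kappa\,\psi s'.\tag{5.7}$$

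The new point in this case is to retain the damping of fast particles. Let $w=\theta+b^k$, and define

$$[F]_t=\int_0^t\!\!\int_{\mathbb T}\!\iint\kappa F\,\psi s',\qquad D(t)=\int_{\mathbb T}\int w\psi,\qquad I(t)=\big[w'1_{\{4w'>b^k\}}\big]_t.$$

Since $\Phi(w+w')\le Cqq'$, all the brackets used below are finite by (5.3).

We have $w''-w+w'\le2w'-b^k$. So (5.7) gives $D\le[w']-\frac12[b^k]$. In addition, $[w']\le I+\frac14[b^k]$. Combining the two,

$$D+\tfrac14[b^k]\le I,\qquad[w']\le2I.\tag{5.8}$$

Introduce the weights

$$\hat\theta=\theta\,b^{k-1},\qquad q_m(m')=b'^k\,1_{\{8b'^k>b^k\}}.$$

We claim that

$$\Phi\,w'1_{\{4w'>b^k\}}\le C\big(\hat\theta q'+q_m(m')\big).\tag{5.9}$$

On the set in question, the left side is at most $C\theta\theta'w'$. There are two possibilities.

- If $\theta'\ge b'^k$, then $b^k<8\theta'$, so $1\le C\theta'^{1/k-1}b^{k-1}$. Therefore $\theta\theta'w'\le C\hat\theta\,\theta'^{1+1/k}\le C\hat\theta q'$.
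- If $\theta'<b'^k$, then $\theta'\le C$, $w'\le2b'^k$ and $b^k<8b'^k$. This gives the bound $C\hat\theta q'$ when $m\ge1$, and the bound $Cq_m(m')$ when $m<1$.

Thus $I\le C(I_1+I_2)$, where $I_1$ and $I_2$ are the integrals of $(a+a')\psi s'$ against the two terms on the right of (5.9).

For $I_1$, apply Lemma 3 to $(\int\hat\theta\psi,\int a\hat\theta\psi,\int\hat\theta Y)$ and $(\rho,\sigma,S)$. We have $(1+a)\hat\theta\le Cw$. We also have $\hat\theta''-\hat\theta+\hat\theta'\le C\theta'$. Indeed, $b''=b$ when $m\ge1$, while $\hat\theta''\le2+\theta'$ when $m<1$. By (5.7) and (5.8), the positive part of the source has integral at most $CI$. Hence $I_1$ is bounded by the right side of (5.6).

For $I_2$, fix $m$. The weight $q_m$ is nonincreasing and at most $b^k$, so it is admissible and its source is nonpositive. Form its flow using $f+\tilde f$. On the support of $q_m$ we have $a(m)\le8^{1/k}b'$, and therefore

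$$\|\sigma_{q_m}\|+\big(1+a(m)\big)\|\rho_{q_m}\|\le C\langle b^{1+k},f+\tilde f\rangle\le C,$$

uniformly in $m$. Apply Lemma 3 to this flow and the subflow $(\psi,a\psi,Y)$ at size $m$, then integrate in $m$. By (5.7) and (5.8),

$$I_2(t)\le C\zeta\,[1]_t+C\zeta^{-1}\int_0^tD\,d\tau\le C\zeta I(t)+C\zeta^{-1}\int_0^tD\,d\tau.$$

So (5.6) holds again. Since $D\le I$, Gronwall's lemma concludes the proof. ∎

## 6. Failure of uniqueness

Two devices are taken from Norris's example [16, Section 3]: species are encoded by rationally independent sizes, and an infinite cascade is truncated in two ways. The mechanism of our cascade is different. Large clusters take a majority vote on a sample of small ones, and this amplifies a small bias from one level to the next.

**Proof of Theorem 4.**

*Parameters.* Put $\gamma=0$ if $r<3p/2$. Otherwise $p/r>1-1/\alpha$, and we put $\gamma=r-p$. In both cases

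$$p+\gamma\le r,\qquad\beta:=3p-2r+\gamma(3-\alpha)>0.$$

Indeed, in the second case $\beta=\alpha p-(\alpha-1)r$. Let $a(m)=m^{-\gamma}$, and choose $L\ge2$ with $L^\beta>32^3$. Define

$$d_n=2^{-n}L^{-\alpha\gamma n},\qquad z_n=2^{-n}L^{-rn},\qquad\kappa_n=L^{pn+\gamma(n-1)},\qquad t_n=16^{-n},$$

$$u_n=\kappa_nd_nt_n,\qquad\varepsilon_n=\tfrac14\kappa_{n+1}z_{n+1}t_n.$$

Then $\kappa_nz_n\le2^{-n}$ and $\varepsilon_n\le1/4$. Moreover

$$u_n\varepsilon_n^2=\text{const}\cdot(L^\beta/32^3)^n\longrightarrow\infty.\tag{6.1}$$

Let $\ell_n$ be an odd integer in $[6u_n,6u_n+2]$. We use levels $n\ge n_0$, where $n_0\ge5$ is fixed and large.

*Species and rates.* Level $n$ has two small species $A_n$ and $B_n$, with sizes in $[L^{-n}/2,L^{-n}]$. If $n>n_0$, it also has a *collector*, with initial size in $[L^n,2L^n]$. There is one inert species, of size $2$. We choose all these sizes linearly independent over $\mathbb Q$, so that the size of a cluster determines its composition.

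The kernel $\kappa$ equals $\kappa_n$ for the following pairs and vanishes for all others.

- A collector of level $n$ that holds fewer than $\ell_n$ small particles absorbs both $A_n$ and $B_n$.
- Once it holds $\ell_n$ particles of level $n$, it is *finished*. If most of them are $A_n$, it absorbs only $B_{n-1}$ from then on. If most are $B_n$, it absorbs only $A_{n-1}$.

The set $\Sigma$ of attainable sizes meets each compact subset of $(0,\infty)$ in a finite set. For each reacting pair, with $m$ the size of the collector,

$$\Phi=\frac{\kappa}{a+a'}\le L^{pn}\le m^p.$$

Extend $\Phi/(m^p+m'^p)$ from $\Sigma^2$ by Tietze's theorem and symmetrize. This gives a continuous rate with $0\le\Phi\le m^p+m'^p$.

*Initial values.* All initial values are uniform in space. In $f_0$, the species $A_n$ and $B_n$ have density $d_n$, and the empty collectors have density $z_n$.

In $f_0^{J,+}$ we keep only the levels $n\le J$, and we halve the density of $B_J$. In $f_0^{J,-}$ we halve that of $A_J$ instead. In each case the inert species brings the total mass to $1$.

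Each of these measures has total number less than $1$, and the moments $\langle m^r+b^\alpha,\cdot\rangle$ are bounded uniformly in $J$. Furthermore, $mf_0^{J,\pm}\to\nu:=mf_0$ as $J\to\infty$.

*The truncated solutions.* Start from $f_0^{J,+}$. Write $A_n(t)$ and $B_n(t)$ for the densities of the small species, and $Z_n^0$ for the density of unfinished collectors. Write $Z^+_n$ and $Z_n^-$ for the densities of finished collectors with majority $A_n$ and $B_n$, respectively. Absent collectors have density zero. Equation (1.1) gives

$$\frac{dA_n}{dt}=-A_n\big(\kappa_nZ_n^0+\kappa_{n+1}Z_{n+1}^-\big),\qquad\frac{dB_n}{dt}=-B_n\big(\kappa_nZ^0_n+\kappa_{n+1}Z^+_{n+1}\big).$$

Given $Z^\pm_{n+1}$, these equations and those for the unfinished collectors of level $n$ form a finite ODE system, with a global nonnegative solution. The densities of the finished collectors then solve linear birth equations with bounded rates. Working down from $n=J$, we obtain a spatially uniform solution $f^{J,+}$.

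The loss rates above are at most $2^{1-n}\le1/16$. Hence

$$d_n\le A_n+B_n\le2d_n\qquad\text{on }[0,1].\tag{6.2}$$

The bias $h_n=\log(A_n/B_n)$ satisfies

$$\frac{dh_n}{dt}=\kappa_{n+1}\big(Z^+_{n+1}-Z^-_{n+1}\big).\tag{6.3}$$

*Amplification.* We claim that, if $n_0$ is large enough, then for all $J\ge n\ge n_0$,

$$h_n\ge0\ \text{ on }[0,1],\qquad h_n\ge\varepsilon_n\ \text{ on }[t_n,1].\tag{6.4}$$

This holds for $n=J$, because $h_J\equiv\log2$. Assume that it holds for some $n>n_0$.

The equations for the collectors of level $n$ are the forward equations of the following process. Particles arrive at the points of a Poisson process of intensity $\kappa_n(A_n+B_n)$. Given the arrival times, they carry independent marks $\pm1$, where $+1$ stands for $A_n$. The mean of a mark at time $t$ is $\tanh(h_n(t)/2)$.

Let $\mathcal T$ be the time of the $\ell_n$-th arrival, and let $U$ be the sum of the first $\ell_n$ marks. Then

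$$Z_n^+(t)-Z_n^-(t)=z_n\,\mathbb E\big[1_{\{\mathcal T\le t\}}\operatorname{sgn}U\big].$$

On $\{\mathcal T\le1\}$ all these marks have nonnegative means. By comparison with fair signs, the conditional expectation of $\operatorname{sgn}U$ given the arrival times is nonnegative. Hence $Z_n^+\ge Z_n^-$ on $[0,1]$.

By (6.2), the mean number of arrivals is at most $2u_n$ up to time $t_n$, and at least $8u_n$ up to time $8t_n$. Consider the event that there are at most $3u_n$ arrivals up to time $t_n$ and that $\mathcal T\le8t_n$. Since $u_n\to\infty$, Chebyshev's inequality shows that this event has probability at least $3/4$ when $n_0$ is large.

On this event, at least half of the first $\ell_n$ marks have mean at least $\tanh(\varepsilon_n/2)\ge\varepsilon_n/4$. By Hoeffding's inequality and (6.1), the conditional expectation of $\operatorname{sgn}U$ is then at least

$$1-2\exp(-\ell_n\varepsilon_n^2/128)\ge2/3,$$

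again for large $n_0$. Neither requirement on $n_0$ depends on $J$.

It follows that $Z^+_n-Z^-_n\ge z_n/2$ on $[8t_n,1]$. Since $t_{n-1}=16t_n$, equation (6.3) gives $h_{n-1}\ge0$ on $[0,1]$, and

$$h_{n-1}(t)\ge\tfrac14\kappa_nz_nt_{n-1}=\varepsilon_{n-1}\qquad\text{for }t_{n-1}\le t\le1.$$

This proves (6.4).

Choose $\phi\in C_c(0,\infty)$ equal to $1$ at the size of $A_{n_0}$, to $-1$ at the size of $B_{n_0}$, and to $0$ on the rest of $\Sigma$. The rules are symmetric under the exchange of $A$ and $B$. So (6.2) and (6.4) give

$$\pm\langle\phi,f_1^{J,\pm}\rangle\ge d_{n_0}\varepsilon_{n_0}/4>0\qquad\text{for all }J.\tag{6.5}$$

*The particle system.* To approximate $f_0^{J,\pm}$, take $\lfloor N\varrho\rfloor$ equally spaced particles for each species of density $\varrho$. Add the leftover mass, which is bounded in $N$, to one inert particle. The moments $\langle m^r+b^\alpha,f_0^N\rangle$ then converge to those of $f_0^{J,\pm}$.

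The measure $f_0^{J,\pm}$ involves only finitely many sizes, so it has moments of every order. By Theorems 1–3, the empirical processes converge in probability to $mf^{J,\pm}$.

Now let $J=J(N)\to\infty$ sufficiently slowly. We obtain two sequences of initial configurations, one for each sign, which satisfy (A3) with the same profile $\nu$ and have bounded moments. For each sign, the distance between $\mu^N$ and $mf^{J(N),\pm}$ tends to zero in probability, locally uniformly in time.

By Theorems 1 and 2, both sequences have limit points, and these are carried by mass-conserving solutions with initial value $f_0$. The solutions are spatially uniform, because the $f^{J,\pm}$ are. By (6.5), $\langle\phi,f_1\rangle$ is positive for one sequence and negative for the other. This proves (1).

Using the first sequence for even $N$ and the second for odd $N$ proves (2). ∎
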